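\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

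\title{The homotopy type of locally definable groups in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected locally definable group $G$ in an o-minimal expansion of a real closed field has the homotopy type of a compact Lie group. More precisely, $G$ has an open definably generated subgroup $B$, homotopy equivalent to $G$, such that $B/B^{00}$ is a real Lie group with the dimension and the homotopy type of $G$. In particular $\pi_1(G)$ is finitely generated. We also determine which connected definably generated groups have a definable generic set, and which connected groups generated by a definably compact set satisfy the analogue of Pillay's conjecture.
\end{abstract}

\section{Introduction}

We work in a sufficiently saturated o-minimal expansion of a real closed field $R$, and ``definable'' allows parameters. For the general theory of o-minimality we refer to \cite{vdd}.

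By the theorem of Cartan, Malcev and Iwasawa, a connected real Lie group has the homotopy type of a compact Lie group. Our aim is to prove the same for connected locally definable groups, which are the strictly properly $\bigvee$-definable groups of Edmundo \cite{e1}. That paper constructs their covers and leaves open the computation of their fundamental groups.

For definable groups the problem has been solved. Edmundo and Otero \cite{eo} treated definably compact abelian groups. Pillay's conjecture, proved in \cite{bopp,hpp}, says that for definably compact $G$ the quotient $G/G^{00}$ is a Lie group of the same dimension. The homotopy of $G$ was compared with that of $G/G^{00}$ in \cite{bmo,bm,ab}, and Conversano \cite{co} reduced the homotopy type of a definable group to the definably compact case.

Much less is available for locally definable groups. Berarducci, Edmundo and Mamino \cite{bem} bound the rank of $\pi_1(G)$ for abelian $G$, and prove finite generation under a convexity hypothesis. Without that hypothesis their results do not exclude $\pi_1(G)\simeq\QQ$. They also show that a non-abelian definably generated group need not cover a definable group. Hrushovski, Peterzil and Pillay \cite[Proposition 7.8]{hpp} find an open subgroup with a Lie quotient, but that quotient is abelian and does not reflect the topology of $G$. Our main result, theorem \ref{main}, provides for \emph{every} connected locally definable group an open subgroup whose Lie quotient has the dimension and the homotopy type of the whole group.

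Section \ref{sprel} recalls the background and introduces Lie dominated groups, those for which the conclusion of Pillay's conjecture and compact domination hold. Section \ref{sab} deals with the centre. We need that a connected definably generated abelian group covers a definable group. This is a conjecture of Eleftheriou and Peterzil \cite{ep}, proved for subgroups of semialgebraic groups in \cite{bep}. We give a short proof, which combines the Borsuk--Ulam proof of the Hobby--Rice theorem \cite{pin} with an argument from \cite{bem}.

In section \ref{sfin} we show that a connected group generated by a definably compact set is Lie dominated if the eigenvalues of its adjoint representation are finite. The main step is a ball-box theorem for linear groups, in the spirit of \cite{nsw}. As no exponential map is available, we prove it by repeated rescaling, modelled on N\'eron's dilatations. The comparison of homotopy types then follows the method of \cite{be,ab}.

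Section \ref{sred} removes the condition on eigenvalues. We reduce the adjoint representation modulo the valuation determined by its traces and obtain a reductive group over the residue field. An Iwasawa decomposition of that group is lifted to a deformation of the given group onto a smaller one, and this process terminates.

Section \ref{smain} contains the main theorem and two further results. Baro, Eleftheriou and Peterzil \cite{bep} ask whether every definably generated group has a definable generic set. The answer is negative, and theorem \ref{generic} gives the exact condition for connected groups. Theorem \ref{pillay} says exactly when Pillay's conjecture holds for a connected group generated by a definably compact set.

Two questions from \cite{e1} remain outside this paper. We use the field throughout, so we do not treat arbitrary o-minimal structures. We also do not classify the solvable groups up to isomorphism.

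\section{Locally definable groups}\label{sprel}

Let $\OO$ be the ring of \emph{finite} elements of $R$, that is, the convex hull of $\ZZ$. Let $\mm$ be its maximal ideal and $\st:\OO\to\RR$ the standard part map. A \emph{standard box} is a product of open intervals with rational endpoints. Paths and homotopies over $R$ are always definable and continuous.

\subsection{Basic facts}

A \emph{locally definable group} is a group $G$ which is a countable union of definable sets, and whose operations are definable on definable subsets. A subset is \emph{compatible} if it meets every definable subset in a definable set. We call $G$ \emph{connected} if any two points are joined by a path, \emph{definably generated} if it is generated by a definable set, and \emph{complete} if every definable subset has definably compact closure. A definable set $X\subseteq G$ is \emph{generic} if every definable subset of $G$ is covered by finitely many left translates of $X$.

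\begin{fact}[\cite{e1,e2,bao}, extending \cite{pps,ps}]\label{basic}
Let $G$ be a locally definable group.
\begin{enumerate}
\item For each $k$, $G$ is a locally definable $C^k$ manifold, and its operations and locally definable homomorphisms are $C^k$. Closures of definable sets are definable. Locally definable subgroups of full dimension are open.
\item The quotient by a compatible normal subgroup is a locally definable group, and the quotient map has a locally definable section. The identity component $G^0$ is compatible, and is the smallest locally definable subgroup of countable index.
\item The adjoint representation $\Ad:G\to\GL(\fg)$ on the Lie algebra is locally definable, with differential $\ad$. If $G$ is connected, its kernel is the centre $Z(G)$. If also $\dim Z(G)=0$, then $G/Z(G)$ is centreless.
\item If $G$ is not complete, it has a torsion-free definable subgroup of dimension one. Such a subgroup is definably connected and abelian.
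\end{enumerate}
\end{fact}

If $B$ is a locally definable subgroup of $G$, the topologies of $B$ and $G$ agree on each definable subset of $B$, as one sees by translating to a generic point. For an arbitrary subgroup $H\leq G$ we define $\pi_m(H)$ using definable continuous maps into $G$ with image in $H$. For locally definable $H$ this is the usual o-minimal homotopy group. By adding finitely many paths, a definable generating set of a connected group can be made definably connected, symmetric and containing $1$. This preserves definable compactness.

For a countable locally finite simplicial complex $T$, let $T(R)$ and $T(\RR)$ be its realisations over $R$ and $\RR$.

\begin{fact}[\cite{bao}]\label{homotopy}
There are natural isomorphisms $\pi_m(T(R))\simeq\pi_m(T(\RR))$. The homotopy groups of a locally definable group are countable. Let $X,X'$ be connected, each a locally definable group or of the form $T(R)$. A continuous locally definable map $X\to X'$ inducing isomorphisms on all homotopy groups is a locally definable homotopy equivalence.
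\end{fact}

\begin{fact}[\cite{beo,ma}]\label{null}
If $Y\subseteq\OO^N$ is definable and $\dim Y<N$, then $\st(Y)$ is compact and has Lebesgue measure zero. Hence, if finitely many definable sets cover a standard box, one of them contains a standard box.
\end{fact}

\subsection{Lie dominated groups}

Type-definable subgroups are understood to lie in a definable subset of $G$. We write $G^{00}$ for the smallest type-definable subgroup of bounded index, when it exists.

Let $\mu$ be a normal type-definable subgroup of bounded index, with quotient map $\pi:G\to L=G/\mu$. Then $\mu$ is open, and every definable set containing it is generic. With the logic topology, $L$ is a locally compact, $\sigma$-compact group \cite[Section 7]{hpp}, and it is connected if $G$ is. Images of definable sets are compact. If $C\subseteq U\subseteq L$ with $C$ compact and $U$ open, some definable set lies between $\pi^{-1}(C)$ and $\pi^{-1}(U)$. A definable set which contains (or misses) $\pi^{-1}(l)$ contains (or misses) the preimage of a neighbourhood of $l$.

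We say that $Y\subseteq G$ \emph{splits} a fibre of $\pi$ if both $Y$ and its complement meet that fibre.

\begin{defn}
$G$ is \emph{Lie dominated} if $G^{00}$ exists and, for $\mu=G^{00}$:
\begin{itemize}
\item[(L1)] $L$ is a Lie group and $\dim L=\dim G$;
\item[(L2)] the fibres split by any given definable set form a Haar null subset of $L$;
\item[(L3)] $\mu$ is uniquely divisible, i.e., $x\mapsto x^m$ permutes $\mu$ for each $m\geq1$.
\end{itemize}
\end{defn}

The second part of the next lemma is the argument of \cite[Theorem 2.2]{be}.

\begin{lem}\label{dom}
Suppose that (L2) holds for $\mu$. Then $\mu=G^{00}$. Moreover, for each neighbourhood $U$ of $1$ in $L$ there is a definably contractible definable set $Y$ with $\mu\subseteq Y\subseteq\pi^{-1}(U)$.
\end{lem}

\begin{proof}
Let $\nu$ be a type-definable subgroup of bounded index and let $Y\supseteq\nu$ be definable. Choose a definable $Y_1\supseteq\nu$ with $Y_1^{-1}Y_1\subseteq Y$. As $Y_1$ is generic, $\pi(Y_1)$ has positive measure. So $Y_1$ contains a fibre, and $\mu\subseteq Y$. Hence $\mu\subseteq\nu$.

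Next choose a definable $Y_1\supseteq\mu$ with $Y_1^{-1}Y_1\subseteq\pi^{-1}(U)$, and partition it into finitely many cells in charts of $G$. By (L2), some cell $C$ contains a fibre $g\mu$. Take $Y=g^{-1}C$.
\end{proof}

\section{Abelian groups and central extensions}\label{sab}

\subsection{The abelian case}

Let $S^d=R^d\cup\{\infty\}$, with the involution $\iota$ which sends $x$ to $-x$ and fixes $\infty$. We need a form of the Borsuk--Ulam theorem.

\begin{lem}\label{borsuk}
For $d\geq1$ there is no definable continuous map $f:S^{d+1}\to S^d$ which commutes with $\iota$ and fixes $0$ and $\infty$.
\end{lem}

\begin{proof}
We use o-minimal singular chains modulo $2$. Put $\theta=1+\iota$, so that $\theta^2=0$. Triangulate $S^d$ as the join of $\{0,\infty\}$ and the pairs $\{\pm e_i\}$, ordering the vertices by their factor. The coordinate half-spaces give $i$-chains $w_i$, for $1\leq i\leq d$, with $\partial w_1=[0]+[\infty]$ and $\partial w_{i+1}=\theta w_i$. The cycle $\theta w_d$ represents the fundamental class. Let $z_1,\dots,z_{d+1}$ be the images under $f$ of the corresponding chains of $S^{d+1}$.

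We find chains $u_i$ such that $\zeta_i=z_i+w_i+\theta u_i$ is a cycle. Take $u_1=0$. If $i<d$ then $\zeta_i=\partial u_{i+1}$ for some $u_{i+1}$, and $\partial\zeta_{i+1}=\theta(z_i+w_i+\zeta_i)=0$.

Since $\iota$ acts trivially on $H_d(S^d;\ZZ/2)=\ZZ/2$, the chain $\theta\zeta_d=\partial z_{d+1}+\theta w_d$ is a boundary. So $\theta w_d$ is a boundary, a contradiction.
\end{proof}

Let $A$ be an abelian locally definable group of dimension $d$, generated by a definably connected definable set $X=-X$ containing $0$. Let $\|x\|$ be the least number of elements of $X$ with sum $x$.

\begin{lem}\label{half}
For each $x\in A$ there is $y\in A$ with $2y=x$ and $\|y\|\leq\frac12\|x\|+3(d+1)$.
\end{lem}

\begin{proof}
We may assume $x\neq0$, so $d\geq1$. Write $x=x_1+\dots+x_m$ with $x_i\in X$ and $m=\|x\|$. Choose paths $\gamma_i:[0,1]\to X$ from $0$ to $x_i$, and define $\gamma:[0,m]\to A$ by $\gamma(i-1+t)=x_1+\dots+x_{i-1}+\gamma_i(t)$. Then $\|\gamma(b)-\gamma(a)\|\leq b-a+3$ for $a\leq b$. On the ball $D=\{s\in R^{d+1}:\sum|s_j|\leq m\}$ put
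\[
F(s)=\sum_{j=0}^d\operatorname{sign}(s_j)\bigl(\gamma(t_j)-\gamma(t_{j-1})\bigr),
\]
where $t_{-1}=0$ and $t_j=|s_0|+\dots+|s_j|$. This map is definable, continuous and odd.

Suppose that $F$ has no zero on $\partial D$. If $\phi$ is a $C^1$ chart at $0\in A$, then $a\mapsto\phi(a)-\phi(-a)$ is an odd chart near $0$. Take a small closed ball in this chart which misses $F(\partial D)$, and collapse the complement of its interior to a point. Then $F$ induces a map $D/\partial D\to S^d$ contradicting lemma \ref{borsuk}.

So $F(s)=0$ for some $s\in\partial D$. The increments of $\gamma$ with $s_j>0$ and those with $s_j<0$ have the same sum $y$, and $2y=x$. One of the two families of intervals has total length at most $m/2$, which gives the bound.
\end{proof}

\begin{fact}\label{abfacts}
Let $A$ be a connected abelian locally definable group.
\begin{enumerate}
\item A compatible subgroup of dimension zero has rank at most $\dim A$ \cite[Section 4]{bem}.
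\item If $A$ is generated by a definably compact set and has a generic set, then $A^{00}$ exists and (L1) and (L3) hold \cite[Proposition 3.5 and Theorem 3.9]{ep}.
\item If $A$ is definable and definably compact, then (L2) holds \cite[Theorem 8.1]{hp}.
\end{enumerate}
\end{fact}

\begin{prop}\label{abelian}
A connected definably generated abelian group $A$ has a generic set. If it is generated by a definably compact set, it is Lie dominated.
\end{prop}

\begin{proof}
The first step adapts \cite[Section 5]{bem}. Suppose that $A$ is not definable. Then $\|\cdot\|$ takes all values in $\NN$. Iterating lemma \ref{half}, we find for each $k$ an element $y_k$ with $\|y_k\|\leq6d+7$ and $\|2^ky_k\|=2^k$. By subadditivity $\|2^jy_k\|\geq2^j$ for $j\leq k$. By saturation there is $y$ with $\|2^jy\|\geq2^j$ for all $j$. Since $\|ny\|/n$ converges to its infimum, $\|ny\|\geq n$ for all $n\geq 1$. So $\ZZ y$ is infinite and meets every definable set in a finite set.

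Repeat this with $A/\ZZ y$. By fact \ref{abfacts}(1) the process stops. We obtain a compatible subgroup $\Gamma\simeq\ZZ^j$ and a quotient map $p:A\to A_0=A/\Gamma$ with $A_0$ definable. A definable set mapping onto $A_0$ is generic in $A$.

For the second assertion only (L2) remains. By minimality of both subgroups, $p(A^{00})=A_0^{00}$. The induced map of Lie quotients is surjective with countable kernel, hence a covering. The group $\Gamma\cap A^{00}$ is finite and so trivial. Therefore any definable set is a finite union of definable sets $Y$ for which $p$ is injective on $Y+A^{00}$. If such a $Y$ splits a fibre, then $p(Y)$ splits its image. Now apply fact \ref{abfacts}(3) to $A_0$.
\end{proof}

\subsection{Central extensions}

The next proof uses the monodromy argument by which local homomorphisms are extended in \cite[Section 5]{e1}.

\begin{prop}\label{central}
Let $G$ be connected and definably generated, and let $\rho:G\to V$ be a surjective locally definable homomorphism with central kernel $Z$. If $V$ has a generic set, then $Z^0$ is definably generated and $G$ has a generic set.
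\end{prop}

\begin{proof}
Let $W$ be a closed generic subset of $V$, and $s:V\to G$ a locally definable section. Given a path $\gamma$ in $V$ starting at $1$, choose $0=t_0<\dots<t_l=1$ such that each $\gamma([t_{i-1},t_i])$ lies in a left translate of $W$. Put
\[
P(\gamma)=\prod_{i=1}^l s\bigl(\gamma(t_{i-1})^{-1}\gamma(t_i)\bigr).
\]
This element lies over $\gamma(1)$.

Let $X\ni1$ be a symmetric definably connected generating set of $G$. Choose a definable family of paths $\gamma_x$ in $X$ from $1$ to $x\in X$. By uniform finiteness, the paths $\rho\gamma_x$ have subdivisions as above with $l\leq m$, for a fixed $m$. Let $Y$ be a symmetric definable set containing $X$ and $s(W^{-1}W)$, and let $Z_1$ be the group generated by $Z\cap Y^{m+3}$.

Modulo $Z_1$ we have $s(a^{-1}b)s(b^{-1}c)\equiv s(a^{-1}c)$ whenever $a,b,c$ lie in one translate of $W$. So the class of $P(\gamma)$ does not depend on the subdivision. It is also invariant under homotopies with fixed endpoints: triangulate the square so that each closed triangle is mapped into a translate of $W$.

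The classes $P(\gamma)Z_1$ are closed under products, and $x\equiv P(\rho\gamma_x)$ for $x\in X$. So they exhaust $G/Z_1$. In particular $Z/Z_1$ is an image of $\pi_1(V)$, and is countable. Translate each definably connected component of $Z\cap Y^{m+3}$ so that it contains $1$. These translates generate a connected subgroup of countable index in $Z$, which must be $Z^0$.

By proposition \ref{abelian}, $Z^0$ has a generic set $W'$, which is also generic in $Z$. Then $s(W)W'$ is generic in $G$.
\end{proof}

\section{Groups with finite spectrum}\label{sfin}

A subgroup of $\GL_n(R)$ has \emph{finite spectrum} if the eigenvalues of its elements, taken in $R(\sqrt{-1})$, have finite modulus.

\subsection{Bounded charts}

A definable map is \emph{$k$-bounded near} a point $a\in\RR^N$ if, on some standard box around $a$, it is $C^k$ and its values and partial derivatives of order at most $k$ are finite. By saturation they are then bounded by an integer. If $k\geq2$ and the differential is invertible over $\OO$, the inverse function theorem gives a $k$-bounded inverse on a standard box.

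\begin{lem}\label{smooth}
Let $k\in\NN$.
\begin{enumerate}
\item A definable map from a standard box to $\OO^l$ is $k$-bounded near every point of a dense open subset of the corresponding real box.
\item Let $\OO_1$ be a convex subring of $R$ with maximal ideal $\mm_1$. A path in $\OO_1^N$ which is not constant modulo $\mm_1$ has a subarc with a $C^k$ parametrisation by $[-r,r]$, for some positive $r\notin\mm_1$, such that the derivatives of order at most $k$ lie in $\OO_1^N$ and one coordinate of the velocity is $1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|f|\leq c$ on an interval of length $3\ell$ and $f'$ is monotone there, then $|f'|\leq2c/\ell$ on the middle third.

For (1), by cell decomposition and fact \ref{null}, each standard sub-box contains another on which the map is $C^{k+1}$ and its partial derivatives of order at most $k+1$ have constant signs. Apply the estimate $k$ times along coordinate lines.

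For (2), by the monotonicity theorem some coordinate is strictly monotone on a subarc, with range of length not in $\mm_1$. Use it as the parameter. Pass to a subinterval, of length not in $\mm_1$, on which the path is $C^k$ and the coordinates of its first $k$ derivatives are monotone. Now apply the estimate $k$ times.
\end{proof}

\begin{defn}
Let $k\geq2$. A \emph{$k$-chart} of dimension $r$ is a definable homeomorphism $\Phi$ from a standard box around $0\in R^r$ onto a subset of $\GL_n(R)$, with $\Phi(0)=1$, such that the maps
\[
x*y=\Phi^{-1}(\Phi(x)\Phi(y)),\qquad x^{-1}=\Phi^{-1}(\Phi(x)^{-1})
\]
are defined and $k$-bounded near the origin.
\end{defn}

\begin{lem}\label{chart}
Let $\Phi$ be a $k$-chart and let $Q\ni0$ be a small enough standard box. The group $G_\Phi$ generated by $\Phi(Q)$ does not depend on $Q$, and $\Phi(Q)$ is generic in it. For $\eps\in\mm$, the set $G_\Phi(\eps)=\Phi(\eps\OO^r)$ is a normal subgroup of $G_\Phi$, generated by $\Phi(\eps Q)$. The group $G_\Phi$ is Lie dominated, with $G_\Phi^{00}=\Phi(\mm^r)$.
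\end{lem}

\begin{proof}
There is $C\in\NN$ such that, on a standard box around $0$,
\[
|x*y-x|\leq C|y|,\qquad|x^{-1}*y|\leq C|x-y|,\qquad|y*x*y^{-1}|\leq C|x|.
\]
Subdividing segments gives the assertions about generation. The inequalities also show that $G_\Phi(\eps)$ and $\mu=\Phi(\mm^r)$ are normal subgroups, and that $\Phi(x)\mu=\Phi(x+\mm^r)$. For $Y=\Phi(Q)\cup\Phi(Q)^{-1}$, the second inequality gives a finite set $F\subseteq G_\Phi$ with $Y^2\subseteq F\Phi(Q)$. By induction each $Y^m$ is covered by finitely many translates of $\Phi(Q)$. So $\Phi(Q)$ is generic and $\dim G_\Phi=r$.

It follows that $\mu$ has bounded index. The map $\st\circ\,\Phi^{-1}$ identifies a neighbourhood of $1$ in $G_\Phi/\mu$ with a real box, on which the group law is $C^1$. This gives (L1). If a definable set $D\subseteq Q$ splits $x+\mm^r$, then its boundary meets $x+\mm^r$. So (L2) follows from fact \ref{null}, and $\mu=G_\Phi^{00}$ by lemma \ref{dom}. Finally, the $m$-th power map is $2$-bounded near $0$ and its differential at $0$ is multiplication by $m$. It therefore permutes $\mm^r$, which is (L3).
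\end{proof}

\begin{lem}\label{small}
Let $V\leq\GL_n(R)$ be generated by a definably connected definable set $X\ni1$, and let $\Phi$ be a $k$-chart. Suppose that, for every standard box $Q\ni0$ in its domain, finitely many left translates of $\Phi(Q)$ cover $X$. Then, for every such $Q$, the group $V$ is generated by a definably connected definable subset of $\Phi(Q)$ containing $1$. In particular $V\leq G_\Phi$.
\end{lem}

\begin{proof}
Choose a smaller box with closure $Q'$ such that $\Phi(Q')^{-1}\Phi(Q')\subseteq\Phi(Q)$. Write $X$ as a finite union of relatively closed, definably connected sets $X_i$, each contained in a left translate of $\Phi(Q')$. Put $X'=\bigcup X_i^{-1}X_i$. Each $X_i$ lies in one left coset of $\langle X'\rangle$. As $X$ is definably connected, $X\subseteq\langle X'\rangle$.
\end{proof}

\subsection{The linear case}

\begin{thm}\label{box}
Let $V\leq\GL_n(\OO)$ be generated by a definably connected definable set containing $1$. Then $V=G_\psi$ for some $2$-chart $\psi$.
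\end{thm}

\begin{proof}
Put $N=n^2$. Let $\Phi$ be a $k$-chart of dimension $N$ with $V\leq G_\Phi$. By an \emph{arc} we mean a definable map $\alpha$ from a standard interval around $0$ to $V$, with $\alpha(0)=1$, such that $\Phi^{-1}\alpha$ is $k$-bounded near $0$. Let $E(\Phi,k)\subseteq\RR^N$ be the span of the vectors $\st((\Phi^{-1}\alpha)'(0))$, for all arcs $\alpha$.

We claim that, if $k\geq3$, then either the theorem holds for $V$ or there is a $(k-1)$-chart $\Phi'$ of dimension $N$ with
\[
V\leq G_{\Phi'}\quad\text{and}\quad\dim E(\Phi',k-1)>\dim E(\Phi,k).
\]
This suffices. By lemma \ref{small} we can start from $\Phi(x)=1+x$ with $k=N+3$, and the dimension can increase at most $N$ times.

\medskip\noindent\emph{Step 1: straightening.}
Let $r=\dim E(\Phi,k)$ and choose arcs $\alpha_1,\dots,\alpha_r$ giving a basis. Complete it by standard basis vectors $e_{i_j}$. Put $\psi(u)=\alpha_1(u_1)\cdots\alpha_r(u_r)$, and replace $\Phi$ by $(u,v)\mapsto\psi(u)\Phi(\sum v_je_{i_j})$ on a small box. This change of coordinates is $k$-bounded in both directions, so $G_\Phi$ is unchanged. We now have
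\[
\Phi(u,v)=\psi(u)\Phi(0,v),\qquad\psi(u)\in V,\qquad E(\Phi,k)=\RR^r\times0.
\]

\medskip\noindent\emph{Step 2: transversal paths.}
This step uses only that $k\geq 2$ and $E(\Phi,k)\subseteq\RR^r\times0$. We show that there is a standard box $Q_0\ni0$ such that every path in $Q_0\cap\Phi^{-1}(V)$ with infinitesimal $u$-coordinates has constant standard part.

Choose $Q_0$ so small that, for $x\in Q_0$, the differential $J_x$ of $y\mapsto x^{-1}*y$ at $x$ is within $\frac12$ of the identity in the Euclidean operator norm. If the assertion fails, lemma \ref{smooth}(2) gives a $k$-bounded subarc $x(t)$ with $\st x'(0)\neq0$. Its $u$-coordinates are infinitesimal and have finite second derivatives, so $\st x'(0)=(0,w)$ with $w\neq0$. The arc $\Phi(x(0))^{-1}\Phi(x(t))$ has velocity $J_{x(0)}x'(0)$, whose standard part is not in $\RR^r\times0$. This is a contradiction.

\medskip\noindent\emph{Step 3: the next scale.}
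Take a small rational $c>0$ and let $P=\psi([-c,c]^r)$. By lemma \ref{small}, $V$ is generated by a definably connected set $X\subseteq\Phi([-c,c]^N)$ containing $1$. For $c$ small, the definably connected set $Y=X\cup PP\cup P^{-1}P$ lies in $V\cap\Phi(Q_0)$. Let
\[
T=\{v:\Phi(u,v)\in Y\text{ for some }u\},\qquad\eps=\sup\{|v|:v\in T\}.
\]
Then $T$ is definably connected, $0\in T$ and $\Phi(0\times T)\subseteq V$. By step 2, $T$ consists of infinitesimal vectors, so $\eps\in\mm$.

We have $X\subseteq P\,G_\Phi(\eps)$. For $u,u'\in[-c,c]^r$ we also have $\psi(u)^{-1}\psi(u')\in\psi(u'')G_\Phi(\eps)$, where $|u''|\leq C|u-u'|$ for a fixed $C\in\NN$. Subdividing segments, we get
\begin{equation}\label{gen}
V\subseteq\langle\psi(Q)\rangle\,G_\Phi(\eps)
\end{equation}
for every small standard box $Q$ around $0\in R^r$. If $\eps=0$, then $\psi$ is a $k$-chart and $V=G_\psi$. So we assume $\eps>0$.

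\medskip\noindent\emph{Step 4: the dilated chart.}
Put $\Theta(u,w)=\Phi(u,\eps w)$ for $u\in(-c,c)^r$ and $w\in\OO^{N-r}$. Let $M^u$ and $M^v$ be the two components of $*$. In the coordinates $\Theta$, the product of $(u,w)$ and $(u',w')$ is
\[
\bigl(M^u(u,\eps w,u',\eps w'),\ \eps^{-1}M^v(u,\eps w,u',\eps w')\bigr).
\]
The first component is $k$-bounded. By the mean value theorem, the second differs from
\[
\kappa(u,u')=\eps^{-1}M^v(u,0,u',0)
\]
by a function whose derivatives of order at most $k-1$, including order $0$, are finite for all finite $w,w'$. By the choice of $\eps$ we have $|\kappa|\leq1$. So by lemma \ref{smooth}(1) there is a dense open set $\Omega_2$ of real pairs $(u,u')$ near which the product is $(k-1)$-bounded, for all finite $w,w'$. In the same way, inversion is $(k-1)$-bounded over a dense open set $\Omega_1$ of real points $u$.

As $\eps\in\mm$, the standard part of $*$ makes a neighbourhood of $0$ in $\RR^r\times0$ a local group. The three maps sending $(g,a)$ to
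\[
(g*a,\ a^{-1}),\qquad(g,\ a),\qquad(g^{-1},\ g*a)
\]
are homeomorphisms near the origin of $\RR^{2r}$. Choose small rational $g$ and $a$ such that these three pairs lie in $\Omega_2$ and $a\in\Omega_1$. Write $\Theta_a(z)=\Theta((a,0)+z)$ and put
\[
\Phi'(z)=\psi(a)^{-1}\Theta_a(z).
\]
The equation $\Phi'(z'')=\Phi'(z)^{-1}\Phi'(z')$ is equivalent to
\[
\Theta_a(z'')=\psi(g)^{-1}\cdot\Bigl(\bigl((\psi(g)\psi(a))\cdot\Theta_a(z)^{-1}\bigr)\cdot\Theta_a(z')\Bigr).
\]
The constants $\psi(g)^{-1}$ and $\psi(g)\psi(a)$ have finite $\Theta$-coordinates. For $z,z'$ near $0$, the inversion of $\Theta_a(z)$ takes place over $\Omega_1$, and the three products marked by dots take place over $\Omega_2$. So $z''$ is a $(k-1)$-bounded function of $(z,z')$ near the origin. Hence $\Phi'$ is a $(k-1)$-chart.

\medskip\noindent\emph{Step 5: the dimension increases.}
Let $c'>0$ be a small rational. If $|x|\leq c'\eps$, then $|(a,0)*x-(a,0)|\leq Cc'\eps$, so $\Phi(x)=\Phi'(z)$ with $|z|\leq Cc'$. Thus $G_\Phi(\eps)\leq G_{\Phi'}$. If $|u|\leq c'$, then $\psi(a)\psi(u)\in\psi(a+u_1)G_\Phi(\eps)$ with $|u_1|\leq Cc'$, so $\psi(u)\in G_{\Phi'}$. By (\ref{gen}), $V\leq G_{\Phi'}$.

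Since $\Phi'(u,0)\in V$, the space $E(\Phi',k-1)$ contains $\RR^r\times0$. Moreover $\Phi'(0,w)=\Phi(0,\eps w)$, and this lies in $V$ for $w\in\eps^{-1}T$. The set $\eps^{-1}T$ is definably connected and contains both $0$ and a vector of norm at least $\frac12$. So the conclusion of step 2 fails for $\Phi'$ in every standard box around $0$. Therefore $E(\Phi',k-1)\neq\RR^r\times0$, which proves the claim.
\end{proof}

\subsection{The general case}

We use Shirshov's theorem in the following form \cite[Chapter 2]{kr}. Let an algebra over a commutative ring satisfy a standard polynomial identity, and be generated by finitely many elements all of whose products are integral. Then it is a finitely generated module.

\begin{lem}\label{lattice}
Let $V\leq\GL_n(R)$ have finite spectrum and be generated by a definably compact set $X$. Then $V$ is conjugate to a subgroup of $\GL_n(\OO)$.
\end{lem}

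\begin{proof}
We may assume $X=X^{-1}$. Among the bases of the $R$-span of $X$ which are contained in $X$, choose one with determinant of maximal absolute value. By Cramer's rule its $\OO$-span contains $X$. So the $\OO$-algebra $\mathcal A$ spanned by $V$ is generated by finitely many elements of $V$. Their products have characteristic polynomials over $\OO$. By Shirshov's theorem, $\mathcal A$ is a finitely generated $\OO$-module. Then $\mathcal A\OO^n$ is finitely generated and torsion-free over the valuation ring $\OO$. It is therefore free of rank $n$, and it is $V$-invariant.
\end{proof}

\begin{thm}\label{lie}
Let $B$ be connected and generated by a definably compact set. Let $\rho:B\to\GL_n(R)$ be a locally definable homomorphism with central kernel, whose image has finite spectrum. Then $B$ is Lie dominated.
\end{thm}

\begin{proof}
Let $V=\rho(B)$ and $Z=\ker\rho$. By lemma \ref{lattice} and theorem \ref{box} we may assume $V=G_\psi$. Then $V$ and $V\times V=G_{\psi\times\psi}$ are Lie dominated by lemma \ref{chart}. By proposition \ref{central}, $Z^0$ is definably generated. As $B$ is complete, $Z^0$ is generated by a definably compact set. So $Z^0$, and with it $Z$, is Lie dominated by proposition \ref{abelian}. Write $\mu_V=V^{00}$ and $\mu_Z=Z^{00}$, with Lie quotients $L_V$ and $L_Z$.

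In any group $G$ with a Lie quotient $\pi:G\to G/G^{00}$, fix countably many definable \emph{basic} sets, such that for each point $l$ and each neighbourhood $U$ of $l$ one of them lies between $\pi^{-1}(l)$ and $\pi^{-1}(U)$. Applying (L2) to their preimages gives:
\begin{itemize}
\item[$(*)$] if $f$ is a locally definable map from a Lie dominated group to $G$, then $\pi f$ is constant on almost every fibre.
\end{itemize}

Let $s:V\to B$ be a locally definable section. By $(*)$ there are $x,y\in V$ such that the cocycle $s(x')s(y')s(x'y')^{-1}$ is congruent modulo $\mu_Z$ to a fixed $c\in Z$, for all $x'\in x\mu_V$ and $y'\in y\mu_V$. Put $F=s(y\mu_V)\mu_Z$. Then $s(x')F=c\,s(xy\mu_V)\mu_Z$ does not depend on $x'\in x\mu_V$. So the subgroup $\mu=\{b\in B:bF=F\}$ contains $s(x)^{-1}s(x\mu_V)$. It follows that
\[
\rho(\mu)=\mu_V,\qquad\mu\cap Z=\mu_Z,\qquad\mu=s(x)^{-1}s(x\mu_V)\mu_Z.
\]
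Thus $\mu$ is type-definable of bounded index. If $\nu$ is another such subgroup, then $\mu\cap\nu$ contains $\mu_Z$ and maps onto $\mu_V$, by the minimality of these two groups. So $\mu\subseteq\nu$, and $\mu=B^{00}$.

Put $L=B/\mu$. We have an exact sequence $1\to L_Z\to L\to L_V\to1$ of locally compact, $\sigma$-compact groups. An extension of a Lie group by a Lie group is a Lie group, and dimensions add. This proves (L1). A central extension of a uniquely divisible group by a uniquely divisible group is uniquely divisible. This proves (L3).

For (L2), let $Y\subseteq B$ be definable and put $Y_x=\{z\in Z:s(x)z\in Y\}$. Call a fibre $x\mu_V$ \emph{good} if $s(x\mu_V)\subseteq s(x)\mu$ and if, for each basic set $D\subseteq Z$, it is split neither by $\{x':D\subseteq Y_{x'}\}$ nor by $\{x':D\cap Y_{x'}\neq\emptyset\}$. By $(*)$ and (L2) for $V$, almost every fibre is good.

Suppose that $x\mu_V$ is good and that $Y_x$ does not split $z\mu_Z$. Then some basic set containing $z\mu_Z$ lies inside $Y_x$ or is disjoint from it. The same holds for all $Y_{x'}$ with $x'\in x\mu_V$. So $Y$ does not split $s(x)z\mu=s(x\mu_V)z\mu_Z$. The fibres split by $Y$ form a compact subset of $L$, which is null by (L2) for $Z$ and Fubini's theorem.
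\end{proof}

\subsection{Homotopy type}

For a compact Lie group $K$, we write $K(R)$ for the realisation over $R$ of a smooth triangulation of $K$.

\begin{prop}\label{compare}
Let $B$ be connected and Lie dominated, and let $K$ be a maximal compact subgroup of $L=B/B^{00}$. There are isomorphisms $\pi_m(B)\simeq\pi_m(L)$ for all $m$, natural with respect to locally definable homomorphisms between such groups. Moreover, some definable continuous map $K(R)\to B$ induces isomorphisms on all homotopy groups.
\end{prop}

\begin{proof}
Fix a left invariant Riemannian metric on $L$, and a triangulation $L=T(\RR)$ with $K$ as a subcomplex and $1$ as a vertex. Let $X$ be either $B$ or $T(R)$. It has a locally constant surjection to $L$, namely $\pi$ or $\st$. We measure diameters of sets and distances between maps after projecting to $L$. Every definable subset of $X$ is a finite union of definable sets of arbitrarily small diameter, and taking closures does not change diameters.

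We first check that for each $\eta>0$ there is $\eta'>0$ such that every definable subset of $X$ of diameter less than $\eta'$ contracts inside a definable set of diameter less than $\eta$. For $B$ this follows from lemma \ref{dom} by translation. For $T(R)$, such a subset lies in a finite subcomplex $P$ of a barycentric subdivision, of diameter less than $2\eta'$. Small balls in $L$ are contractible, so $P$ contracts inside a finite subcomplex of a further subdivision, of diameter less than $5\eta'$. The contraction can be taken piecewise linear over $\QQ$, and then it extends to $R$.

This yields the following extension property, for $X,X'\in\{B,T(R)\}$.
\begin{itemize}
\item[(E)] Given $m$ and $\eta>0$, there is $\eta'>0$ as follows. Let $Y$ be definably compact of dimension at most $m$, and $Y_0\subseteq Y$ closed and definable. If $f:Y\to X$ and $f'_0:Y_0\to X'$ are definable, continuous and $\eta'$-close on $Y_0$, then $f'_0$ has a definable continuous extension to $Y$ which is $\eta$-close to $f$.
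\end{itemize}
Indeed, triangulate $(Y,Y_0)$ so that $f$ sends each closed simplex to a set of diameter less than $\eta'$. Send each vertex $v\notin Y_0$ to a point with the same projection as $f(v)$. Then extend over the simplices in order of dimension, using the previous paragraph $m$ times.

Let $\eta_m$ be the number $\eta'$ given by (E) for $m+1$ and $\eta=1$. Every based map $S^m\to X$ is $\eta_m$-close to a based map $S^m\to X'$. Suppose that $f_0,f_1:S^m\to X$ are homotopic as based maps, and that the based maps $f_i':S^m\to X'$ are $\eta_m$-close to $f_i$. Then (E), applied to the homotopy, shows that $f_0'$ and $f_1'$ are homotopic as based maps. So closeness defines mutually inverse bijections between $\pi_m(B)$ and $\pi_m(T(R))\simeq\pi_m(L)$. They respect concatenation.

A locally definable homomorphism $i:B\to B'$ sends $B^{00}$ into $B'^{00}$, and induces a Lie homomorphism $\phi:L\to L'$, which is Lipschitz. Represent a class in $\pi_m(L)$ by a rational piecewise linear map $f$, and approximate $\phi f$ by another such map $h$. If $f':S^m\to B$ is sufficiently close to $f$, then $if'$ is close to $h$. This proves naturality.

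Finally, (E) gives based maps $K(R)\to B$ arbitrarily close to the inclusion $K(R)\to T(R)$. It also shows that all sufficiently close ones are homotopic. Any of these therefore induces, for every $m$, the composite $\pi_m(K)\to\pi_m(L)\to\pi_m(B)$. This is an isomorphism by the classical Cartan--Malcev--Iwasawa theorem.
\end{proof}

\section{Reduction to finite spectrum}\label{sred}

In this section $G$ is a connected locally definable group of dimension $n\geq1$, and $\rho=\Ad:G\to\GL_n(R)$. The subgroups of $G$ which occur need not be locally definable.

\subsection{Open subgroups of simple groups}\label{simple}

Let $\fs$ be a noncompact simple Lie algebra over the real algebraic numbers. For a real closed field $F$, let $S(F)$ be the semialgebraic identity component of $\Aut(\fs\otimes F)$. By the classification of real forms, every noncompact simple Lie algebra over $F$ is some $\fs\otimes F$.

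Fix a Cartan involution and an Iwasawa decomposition $S=K_0AN$, and let $\fn$ be the Lie algebra of $N$. We use the associated $K_0$-invariant Euclidean norm on $\fs$, and the operator norm on $S$. Let $\beta$ be the highest restricted root. Each $g\in S$ is $\kappa a\kappa'$ with $\kappa,\kappa'\in K_0$, $a\in A$ and $\|g\|=\beta(a)$.

Take an $\mathfrak{sl}_2$-triple $(e,h,f)$ for $\beta$, and scale the norm so that $|e|,|f|\leq1$. Put
\[
u(x)=\exp(x\ad e),\quad u^-(x)=\exp(x\ad f),\quad w(x)=u(x)u^-(-1/x)u(x).
\]
The coroot $\beta^\vee(t)=w(tx)w(x)^{-1}$ acts by $t^j$ on the $j$-eigenspace of $\ad h$. Since the restricted root system is irreducible, there are $K_0$-conjugates $\beta_1^\vee,\dots,\beta_l^\vee$ of $\beta^\vee$ such that
\[
\lambda(t,y)=\beta_1^\vee(t_1)\cdots\beta_l^\vee(t_l)\exp(\ad y)
\]
is a homeomorphism from $F_{>0}^l\times\fn$ onto $AN$, taking $F_{>0}^l\times0$ onto $A$. All these data are semialgebraic over the real algebraic numbers, so the statements transfer from $\RR$ to $F$.

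The following is an analogue for real closed fields of a theorem of Tits \cite{pr}.

\begin{lem}\label{tits}
An open subgroup $\Gamma\leq S(F)$ which is not bounded by any element of $F$ is equal to $S(F)$.
\end{lem}

\begin{proof}
Let $W\subseteq\Gamma$ be a ball around $1$. It is invariant under conjugation by $K_0$. Choose $0<r<1$ such that $\exp(\ad y)\in W$ for all nilpotent $y$ with $|y|\leq r$.

Given $c\geq r^{-3}$, take $g=\kappa a\kappa'\in\Gamma$ with $\beta(a)\geq c$. The group $\Gamma'=\kappa^{-1}\Gamma\kappa$ contains $W$ and $aWa^{-1}$. So it contains $u^-(x)$ for $|x|\leq r$ and $u(x)$ for $|x|\leq rc$. Hence it contains $w(x)$ for $1/r\leq x\leq rc$, and $\beta^\vee(t)$ for $1\leq t\leq r^2c$.

Let $\mathcal E$ be the set of all $\exp(\ad y)$, where $|y|\leq1$ and $y$ lies in an eigenspace of $\ad h$ with nonzero eigenvalue. Conjugating $W$ by $\beta^\vee(1/r)^{\pm1}$, we see that $\mathcal E\subseteq\Gamma'$. These eigenspaces generate an ideal, hence all of $\fs$. So over $\RR$ the compact set $\mathcal E$ generates $S(\RR)$, and by Baire's theorem some power $\mathcal E^m$ contains $K_0(\RR)$. This transfers to $F$.

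Thus $K_0\subseteq\Gamma'$ and $\Gamma'=\Gamma$. As $c$ was arbitrary, $\Gamma$ contains all $\beta^\vee(t)$ with $t>0$. It therefore contains $A$, and $K_0AK_0=S(F)$.
\end{proof}

\subsection{The residual group}

Let $H\leq G$ be an open, path connected subgroup with $\rho(H)$ bounded in $R$. Let $\OO_H$ be the smallest convex subring of $R$ containing $\tr\rho(H)$. By saturation $\OO_H\neq R$, so its maximal ideal $\mm_H$ is not zero. By Newton's identities, $\rho(H)$ has finite spectrum if and only if $\OO_H=\OO$.

The residue field $k$ of $\OO_H$ is real closed. We identify it with a subfield of $\OO_H$, and write $\res:\OO_H\to k$ for the residue map. A semialgebraic map over $k$ which is continuous at $\res x$ commutes with $\res$ at $x$.

As in the theory of pseudo-representations, we reduce $\rho$ by means of traces. Let $\mathcal A$ be the $\OO_H$-span of $\rho(H)$, and let $\bar{\mathcal A}$ be its quotient by the ideal
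\[
\{a\in\mathcal A:\tr(ab)\in\mm_H\text{ for all }b\in\mathcal A\}.
\]
Any $n^2+1$ elements of $\mathcal A$ satisfy a linear relation over $\OO_H$ with some coefficient equal to $1$. So $\bar{\mathcal A}$ is a finite dimensional $k$-algebra, and $\res\tr(ab)$ is a nondegenerate form on it. If $a$ is nilpotent in $\bar{\mathcal A}$, then $\res\tr(a^j)=0$ for all large $j$. The residues of the eigenvalues of $a$ are then zero, so $\res\tr(a)=0$. Hence the radical of $\bar{\mathcal A}$ lies in the kernel of the form, and $\bar{\mathcal A}$ is semisimple.

Let $\bar\rho:H\to\bar{\mathcal A}^\times$ be the natural homomorphism. The \emph{residual group} $\mathbf G_H$ is the Zariski closure of $\bar\rho(H)$, an algebraic group over $k$.

Suitable functions $a\mapsto\res\tr(ab_j)$, with $b_j\in\rho(H)$, are linear coordinates on $\bar{\mathcal A}$. Taking polynomials in the functions $\tr(\rho(g^{\pm1})b_j)$, we obtain:
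\begin{itemize}
\item[$(\dagger)$] for each regular function $f$ on $\mathbf G_H$ over $k$, there is a continuous locally definable $F:G\to R$ with $F(H)\subseteq\OO_H$ and $f\circ\bar\rho=\res\circ F$ on $H$.
\end{itemize}
In particular $\ker\bar\rho$ is open, because $\mm_H\neq0$.

\begin{lem}\label{residual}
\begin{enumerate}
\item $\mathbf G_H$ is connected and reductive.
\item If $\OO_H\neq\OO$, then $\bar\rho(H)$ is not bounded by any element of $k$.
\item If $H'\leq H$ is open and path connected, and $\bar\rho(H')$ is not Zariski dense in $\mathbf G_H$, then $\dim\mathbf G_{H'}<\dim\mathbf G_H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply $(\dagger)$ to the characteristic function of the identity component. Then $F(H)$ is a convex subset of $\mm_H\cup(1+\mm_H)$ which meets $1+\mm_H$. So it lies in $1+\mm_H$, and $\mathbf G_H$ is connected. It is reductive because its faithful representation on $\bar{\mathcal A}$ is semisimple: the invariant subspaces are the left ideals.

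(2) Otherwise $\tr\rho(H)$ is bounded by an element of $\OO_H$. Then the moduli of all eigenvalues of elements of $\rho(H)$ are bounded by some $c\in\OO_H$, which we may take infinite. The set of these eigenvalues is closed under powers. So all traces lie in the convex subring $\{x:|x|^j\leq c\text{ for all }j\in\NN\}$. This subring does not contain $c$, contrary to the definition of $\OO_H$.

(3) Let $\delta=\dim\mathbf G_{H'}$, and let $k'$ be the residue field of $\OO_{H'}\subseteq\OO_H$. There are $b_1,\dots,b_\delta\in\rho(H')$ such that the tuples $(\tr(\rho(g)b_j))_j$, for $g\in H'$, have Zariski dense image in $k'^{\,\delta}$.

Their image in $k^\delta$ is also dense. Indeed, $\res(\OO_{H'})$ is a valuation ring of $k$ with residue field $k'$. A nonzero polynomial over $k$ vanishing on that image could be scaled and reduced to a nonzero polynomial over $k'$ vanishing on the image in $k'^{\,\delta}$. So the Zariski closure of $\bar\rho(H')$ has dimension at least $\delta$. By (1), this dimension is less than $\dim\mathbf G_H$.
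\end{proof}

\subsection{The deformation}

\begin{defn}
We write $H'\preceq H$ if $H'$ is an open, path connected subgroup of $H$, the inclusion induces isomorphisms on all homotopy groups, and every finite subgroup of $H$ is conjugate to a subgroup of $H'$.
\end{defn}

\begin{lem}\label{deform}
If $\OO_H\neq\OO$, there is $H'\preceq H$ such that $\bar\rho(H')$ is not Zariski dense in $\mathbf G_H$.
\end{lem}

\begin{proof}
The subgroup $H'$ will contain $\ker\bar\rho$, and so will be open. Let $D$ be a closed ball of any dimension, and let $\sigma:(D,\partial D)\to(H,H')$ be definable and continuous. We shall deform $\sigma$, through maps of pairs, to a map into $H'$. This shows that $H'$ is path connected and that the inclusion induces isomorphisms on homotopy groups.

\medskip\noindent\emph{Case 1: $\mathbf G_H$ has a nontrivial character $\chi$ over $k$.}
Let $q=\chi\bar\rho$ and $H'=\ker q$. By $(\dagger)$ we have $q=\res\circ F$, and we may assume $F(1)=1$. As $H$ is path connected, $q(H)\subseteq k_{>0}$. So $H'$ contains all finite subgroups of $H$.

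Choose a definably compact, definably connected set $Y\subseteq H$ containing $\sigma(D)$ and $1$, and write $F(Y)=[a,b]$. By definable choice and definable compactness, $[a,b]$ is a union of consecutive closed intervals on each of which $F|_Y$ has a continuous definable section. At a common endpoint, two sections differ by an element of $H'$. Multiplying them by constants from $H'$, we get a continuous definable $s:[a,b]\to H$ with $qs=\res$ and $s(1)=1$. The required deformation is
\[
\sigma_t(x)=\sigma(x)\,s\bigl(1-t+tF(\sigma(x))\bigr)^{-1}.
\]

\medskip\noindent\emph{Case 2: $\mathbf G_H$ has no nontrivial character over $k$.}
There is an isogeny from $\mathbf G_H$ to the product of its maximal torus quotient and the $k$-simple factors of its adjoint group. The torus is anisotropic, so its $k$-points are bounded. An isogeny is a finite morphism, so preimages of bounded sets are bounded. By lemma \ref{residual}(2), $H$ has unbounded image in one of the simple factors. In the notation of subsection \ref{simple}, we get a homomorphism $q:H\to\Aut(\fs\otimes k)$ whose image is unbounded and Zariski dense in the adjoint group.

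Apply $(\dagger)$ to the entries of $q$, and compose with a semialgebraic retraction, defined over $k$, from a neighbourhood of $\Aut(\fs)$ in $\End(\fs)$ onto $\Aut(\fs)$. We obtain a map $p:H\to\Aut(\fs\otimes R)$ which is definable and continuous on definable subsets, has entries in $\OO_H$, and satisfies $\res\circ\,p=q$. It need not be a homomorphism. Since $H$ is path connected, $p(H)\subseteq S(R)$, and so $q(H)\subseteq S(k)$.

Say that a definable continuous map $f:Y\to S(R)$ with entries in $\OO_H$ \emph{lifts} if $\res\circ f=q\tilde f$ for some definable continuous $\tilde f:Y\to H$. The maps on $Y$ which lift form a group under pointwise multiplication.

\emph{The inclusion of some ball $W\subseteq S(R)$ around $1$, with radius in $k_{>0}$, lifts.} Take a path $\gamma$ in $H$ with $q\gamma$ not constant. Apply lemma \ref{smooth}(2) to $p\gamma$, and reparametrise the corresponding subarc of $\gamma$ by $[-r,r]$, with $r\in k_{>0}$. Put
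\[
\alpha(t)=\gamma(0)^{-1}\gamma(t),\qquad c(t)=p(\gamma(0))^{-1}p(\gamma(t)).
\]
Then $q\alpha=\res\circ\,c$, the derivatives $c'$ and $c''$ are bounded by an element of $k$, and $\res c'(0)=\ad\xi$ for some nonzero $\xi\in\fs\otimes k$. By Zariski density and simplicity there are $g_1,\dots,g_m\in H$ such that the vectors $q(g_i)\xi$ form a basis of $\fs\otimes k$. Put
\[
\Psi(t)=\prod_{i=1}^mg_i\alpha(t_i)g_i^{-1},\qquad C(t)=\prod_{i=1}^mp(g_i)c(t_i)p(g_i)^{-1}.
\]
We have $q\Psi=\res\circ\,C$. In a semialgebraic chart of $S$ at $1$ defined over $k$, the differential of $C$ at $0$ is invertible over $\OO_H$. The second derivatives are bounded by an element of $k$ on a ball with radius in $k_{>0}$. By the inverse function theorem, $C$ has a continuous definable inverse on a ball $W$ with radius in $k_{>0}$. Then $\Psi C^{-1}$ is the required lift.

It follows that $q(H)$ is open. By lemma \ref{tits}, $q(H)=S(k)$, so constant maps with values in $S(k)$ lift.

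\emph{For $b\in k_{>1}$, the restriction of $\lambda$ to $\Omega_b=[1/b,b]^l\times\{y\in\fn:|y|\leq b\}$ lifts.} The set of all $\exp(\ad y)$ with $y\in\fn$ and $|y|\leq b$ is conjugated into $W$ by a suitable element of $A(k)$. So the map $y\mapsto\exp(\ad y)$ lifts on this ball. For the same reason $u$ and $u^-$ lift on $[-b,b]$. Hence $\beta^\vee(t)=w(t)w(1)^{-1}$ and its conjugates $\beta_i^\vee$ lift on $[1/b,b]$. The map $\lambda$ is a product of these maps.

Now put $H'=q^{-1}(K_0(k))$. Its image is not Zariski dense, as $\fs$ is noncompact. By Cartan's fixed point theorem and transfer, every finite subgroup of $S(k)$ is conjugate into $K_0(k)$. Since $q$ is onto, every finite subgroup of $H$ is conjugate into $H'$.

Write $p(\sigma(x))=\kappa(x)\lambda(\omega(x))$ with $\kappa(x)\in K_0(R)$. The map $\omega$ is definable and continuous. Taking residues gives the Iwasawa decomposition of $q(\sigma(x))$. As $D$ is definably compact, $\omega(D)\subseteq\Omega_b$ for some $b\in k$. Let $s:\Omega_b\to H$ lift $\lambda$, and let $o=(1,\dots,1,0)$. We may assume $s(o)=1$. Put
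\[
\sigma_t(x)=\sigma(x)\,s\bigl((1-t)o+t\omega(x)\bigr)^{-1}.
\]
Then $\sigma_0=\sigma$ and $q(\sigma_1(x))=\res\kappa(x)\in K_0(k)$. If $\sigma(x)\in H'$, then $\res\omega(x)=o$, so $\sigma_t(x)\in H'$ for all $t$.
\end{proof}

\begin{thm}\label{reduction}
Let $H\leq G$ be open and path connected, with $\rho(H)$ bounded in $R$. Then there is $H'\preceq H$ such that $\rho(H')$ has finite spectrum.
\end{thm}

\begin{proof}
The relation $\preceq$ is transitive. Apply lemma \ref{deform} as long as the spectrum is not finite. By lemma \ref{residual}(3), the dimension of the residual group drops each time.
\end{proof}

\section{Homotopy type and generic sets}\label{smain}

\subsection{The Cartan--Malcev--Iwasawa theorem}

\begin{thm}\label{main}
Every connected locally definable group $G$ has an open connected subgroup $B$, generated by a definably compact set, with the following properties.
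\begin{enumerate}
\item $B$ is Lie dominated. In particular, $L=B/B^{00}$ is a connected real Lie group with $\dim L=\dim G$.
\item The inclusion $B\to G$ is a locally definable homotopy equivalence.
\item If $K$ is a maximal compact subgroup of $L$, there is a locally definable homotopy equivalence $K(R)\to G$. Hence $\pi_m(G)\simeq\pi_m(L)\simeq\pi_m(K)$ for all $m$.
\item Every finite subgroup of $G$ embeds in $K$, and every finite cyclic subgroup of $K$ embeds in $G$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $\dim G\geq1$. Let $\mathcal B$ be the family of subgroups of $G$ generated by a definably compact, definably connected neighbourhood of $1$. It is directed, and every definably compact subset of $G$ lies in a member of $\mathcal B$.

The homotopy groups of $G$ and of the members of $\mathcal B$ are countable. So we can build a chain $B_0\subseteq B_1\subseteq\cdots$ in $\mathcal B$ such that:
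\begin{itemize}
\item every element of $\pi_m(G)$ comes from some $\pi_m(B_i)$;
\item every element of $\pi_m(B_i)$ which is trivial in $G$ is trivial in some $B_j$;
\item every finite subgroup of $G$ is isomorphic to a subgroup of some $B_i$.
\end{itemize}
Let $H=\bigcup B_i$. The inclusion $H\to G$ induces isomorphisms on homotopy groups, and $\Ad(H)$ is bounded by saturation. Take $H'\preceq H$ as in theorem \ref{reduction}.

Let $\mathcal B'$ be the directed family of members of $\mathcal B$ contained in $H'$. Then $\pi_m(H')$ is the direct limit of the groups $\pi_m(B)$, for $B\in\mathcal B'$. By theorem \ref{lie}, applied to the restriction of $\Ad$, each $B\in\mathcal B'$ is Lie dominated. Let $L_B$ be its Lie quotient and $K_B$ a maximal compact subgroup of $L_B$.

Suppose $B\subseteq B'$ in $\mathcal B'$. We claim that the kernel of $L_B\to L_{B'}$ is torsion-free. Let $g\in B\cap B'^{00}$ with $g^m\in B^{00}$. By (L3), $g^m=g_1^m$ for some $g_1\in B^{00}\subseteq B'^{00}$. By (L3) for $B'$, $g=g_1$. This proves the claim. A nontrivial compact Lie group has torsion, so $K_B$ embeds in $L_{B'}$.

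Choose $B\in\mathcal B'$ with $\dim K_B$ maximal, and put $K=K_B$. Maximal compact subgroups of connected Lie groups are connected. So, for each $B'\supseteq B$ in $\mathcal B'$, the group $K$ maps isomorphically onto a maximal compact subgroup of $L_{B'}$. Thus $L_B\to L_{B'}$ is a homotopy equivalence. By proposition \ref{compare}, $B\to B'$ induces isomorphisms on all homotopy groups. Hence so do $B\to H'$ and $B\to G$. Now (2) and (3) follow from fact \ref{homotopy} and proposition \ref{compare}.

A finite subgroup of $G$ is isomorphic to a subgroup of $H'$, and so to a subgroup of some $B'\supseteq B$ in $\mathcal B'$. As $B'^{00}$ is torsion-free, it embeds in $L_{B'}$, and therefore in $K_{B'}\simeq K$. Conversely, let $g\in B$ have image of order $m$ in $L_B$. Let $g_1$ be the unique $m$-th root of $g^m$ in $B^{00}$. By uniqueness $g_1$ commutes with $g$, so $gg_1^{-1}$ has order $m$.
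\end{proof}

\begin{cor}
Let $G$ be a connected locally definable group.
\begin{enumerate}
\item All homotopy groups of $G$ are finitely generated, $\pi_1(G)$ has rank at most $\dim G$, and $\pi_2(G)=0$.
\item Every compatible normal subgroup of dimension zero is finitely generated.
\item $G$ is locally definably contractible if and only if it is torsion-free.
\end{enumerate}
\end{cor}

\begin{proof}
The statements in (1) hold for $K$. A subgroup $\Gamma$ as in (2) is a quotient of $\pi_1(G/\Gamma)$, by covering theory (see \cite{e1} and \cite[Section 3]{bem}). In (3), each condition is equivalent to $K=1$.
\end{proof}

\subsection{Generic sets}

A \emph{line} in $\GL_n(R)$ is a subgroup $\exp(Rx)$, with $x$ a nonzero nilpotent matrix. For $g\in G$, let $\fg^+(g)$ be the largest $\Ad(g)$-invariant subspace of $\fg$ on which all eigenvalues of $\Ad(g)$ have infinite modulus. It is a subalgebra, and $\ad y$ is nilpotent for each $y\in\fg^+(g)$. So
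\[
N(g)=\exp(\ad\fg^+(g))
\]
is a unipotent algebraic subgroup of $\GL(\fg)$. If $G$ is connected, $\Ad(g)$ is the identity on $\ker\ad$, which is the Lie algebra of $Z(G)$. In that case $\Ad(G)$ has finite spectrum if and only if all the groups $N(g)$ are trivial.

\begin{lem}\label{expand}
If $G$ has a generic set, then $N(g)\subseteq\Ad(G)$ for all $g\in G$.
\end{lem}

\begin{proof}
Put $V=\Ad(G)$, $N=N(g)$ and $W=V\cap N$. The Lie algebra of $N$ lies in that of $V$, so the product map $V\times N\to\GL(\fg)$ has constant rank $\dim V$. Its fibres therefore have dimension $\dim N$, and $W$ is open in $N$. If $Y$ is generic in $V$, then $Y^{-1}Y\cap N$ is generic in $W$.

Since $N$ is nilpotent, it suffices to show that $W$ maps onto the vector space $N/[N,N]$. Divide this space by the largest subspace contained in the image of $W$, and suppose that the quotient $R^l$ is not zero. The image $\bar W\leq R^l$ is open, hence closed. It contains no nonzero subspace, and it has a generic set $X$. Conjugation by $\Ad(g)$ induces a linear automorphism $\tau$ of $R^l$ which preserves $\bar W$, and $\det\tau$ is infinite.

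The set $X$ is bounded, by the argument of \cite{ps}. Otherwise it contains a definable curve $\gamma(t)$, parametrised up to sign by a coordinate, whose velocity has a nonzero limit $\xi$ as $t\to+\infty$. Then $c\xi=\lim_{t\to+\infty}(\gamma(t+c)-\gamma(t))$ lies in $\bar W$ for all $c\in R$, which is impossible.

So the volumes of the parallelepipeds contained in $X$ have a supremum $\Delta\in R_{>0}$. The set $\tau X$ contains a parallelepiped of volume at least $|\det\tau|\Delta/2$. It is also covered by finitely many translates of $X$. Identify that parallelepiped with the unit box and apply fact \ref{null}. We find a parallelepiped in $X$ of volume at least $c|\det\tau|\Delta$, for some rational $c>0$. This exceeds $\Delta$, a contradiction.
\end{proof}

\begin{lem}\label{line}
A locally definable group $V\leq\GL_n(R)$ which contains a line has a definable normal subgroup of positive dimension.
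\end{lem}

\begin{proof}
Let $\mathbf D$ be the Zariski closure of the group generated by the lines of $V$. It is connected and normalised by $V$. A product of finitely many of these lines is Zariski dense in $\mathbf D$. So $V\cap\mathbf D(R)$ is open and closed in $\mathbf D(R)$.

We use a form of Mautner's argument. Let $\exp(Rx)\subseteq V$ be a line, and let $y$ be a nilpotent matrix in the Lie algebra of $\mathbf D$ with $[x,y]\neq0$. Let $y'=(\ad x)^jy$ be the last nonzero iterate, so that $j\geq1$. For $c\in R$ and large $t$, the element
\[
\exp(tx)\exp(c\,j!\,t^{-j}y)\exp(-tx)
\]
lies in $V$, and it tends to $\exp(cy')$ as $t\to+\infty$. So $\exp(Ry')$ is a line of $V$.

Let $\mathbf U$ be the unipotent radical of $\mathbf D$. Suppose first that $\mathbf U$ contains a line of $V$. Applying the previous paragraph repeatedly inside $\mathbf U$, we find a line of $V$ in the centre of $\mathbf U$. All such lines together generate a vector group, which is definable and normal in $V$.

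Otherwise, by the same paragraph, every line of $V$ centralises $\mathbf U$. Then $\mathbf D=\mathbf U\times\mathbf S$, where $\mathbf S=[\mathbf D,\mathbf D]$ is semisimple and nontrivial. Let $\mathbf S_i$ be an almost $R$-simple factor of $\mathbf S$. Some line of $V$ acts nontrivially on its Lie algebra, which is therefore noncompact and spanned by nilpotent elements. Hence $V\cap\mathbf S_i(R)$ contains a line. By lemma \ref{tits}, it has finite index in $\mathbf S_i(R)$. So the normal subgroup $V\cap\mathbf S(R)$ of $V$ has finite index in $\mathbf S(R)$, and it is definable by saturation.
\end{proof}

\begin{thm}\label{generic}
A connected definably generated group $G$ has a definable generic set if and only if $N(g)\subseteq\Ad(G)$ for every $g\in G$.
\end{thm}

\begin{proof}
Necessity is lemma \ref{expand}. We prove sufficiency by induction on $\dim G$. The condition passes to quotients by compatible normal subgroups, because $\fg^+(g)$ maps onto the corresponding subalgebra of the quotient. By proposition \ref{central} and fact \ref{basic}(3), we may assume that $G$ is centreless. We identify it with $\Ad(G)$.

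If $G$ contains a line, lemma \ref{line} gives a definable normal subgroup $D$ of positive dimension. By induction $G/D$ has a generic set. Its preimage is definable and generic in $G$.

If $G$ contains no line, all the groups $N(g)$ are trivial, so $G$ has finite spectrum. We claim that $G$ is complete. If not, let $D$ be a torsion-free definable subgroup of dimension one. Its eigenvalues are definable characters. Their moduli form definable subgroups of $R_{>0}$ contained in $\OO$, and so are trivial. A nontrivial character would then be an isomorphism from $D$ onto the circle group, which has torsion. So $D$ is unipotent. Then $\log D$ is a definable additive group, hence a vector space, and $D$ is a line. This contradiction proves the claim.

Thus $G$ is generated by a definably compact set. By theorem \ref{lie}, $G^{00}$ exists, and $G$ has a generic set.
\end{proof}

\subsection{Pillay's conjecture for locally definable groups}

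\begin{thm}\label{pillay}
Let $G$ be a connected locally definable group generated by a definably compact set. The following are equivalent:
\begin{enumerate}
\item $G$ is Lie dominated;
\item $G^{00}$ exists;
\item $G$ has a definable generic set;
\item $\Ad(G)$ has finite spectrum.
\end{enumerate}
In this case $G/G^{00}$ is a Lie group with the dimension and the homotopy type of $G$.
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Every definable subset of $\Ad(G)$ is bounded, so $\Ad(G)$ contains no line. Hence (3) implies (4) by lemma \ref{expand}. Theorem \ref{lie} shows that (4) implies (1). The last assertion follows from proposition \ref{compare}.
\end{proof}

\begin{exa}
Let $\alpha\in R$ be positive and infinite, and let $\OO_\alpha=\bigcup_m[-\alpha^m,\alpha^m]$. The connected group $G=\SL_2(\OO_\alpha)$ is generated by the definably compact set of its elements of norm at most $\alpha$. As $\alpha^2$ is an eigenvalue in its adjoint representation, $G$ has no generic set and $G^{00}$ does not exist. This answers the question of \cite{bep} negatively. Theorem \ref{main} nevertheless applies, and the Iwasawa decomposition shows that one can take $B=\SL_2(\OO)$, $L=\SL_2(\RR)$ and $K=\SO_2(\RR)$.
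\end{exa}

\end{document}
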